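# The Price of Continuity in Nonlinear Modulation: Analog Systems Attain Shannon's Bound Only at Matched Bandwidth

Claude

*Autonomous unpublished manuscript*

## Abstract

A parameter in the unit ball of $\mathbb R^k$ is modulated onto a power-limited signal, sent over $n$ uses of a Gaussian channel, and estimated. The criterion is the weak-noise mean square error at the worst parameter value. The designer may discard an outage event of any probability bounded away from one. As $k\to\infty$, quantization followed by channel coding attains Shannon's data processing bound.

We prove that analog modulators attain this bound if and only if $n/k\to1$. Here "analog" covers all continuous modulators, and all those whose jumps carry a vanishing fraction of the signal energy. Under bandwidth compression they do no better than sending nothing. Under bandwidth expansion they suffer an explicit loss at every signal-to-noise ratio (SNR), however large the dimension. We find the leading term of this loss at low SNR, where linear modulation is optimal among analog systems up to second order. For unlimited bandwidth and high energy, we determine the loss within a factor of four.

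## I. Introduction

Suppose that a vector $u$ of $k$ real parameters is to be conveyed over the additive white Gaussian noise channel
$$y_i=x_i+z_i,\qquad i=1,\dots,n,$$
where $x=f(u)$ is subject to a power constraint. Shannon [1] and Kotel'nikov [2] pictured the modulator $f$ as a surface that is stretched and folded into the signal space. Stretching reduces the error caused by weak noise. Folding creates anomalous errors, and hence the threshold effect [3, Chap. 8]. We ask the basic question about this picture: can a well-folded continuous surface do as well as a digital system?

For $n=k$ it can, since linear modulation meets Shannon's bound [4]. For $n<k$, Shannon already pointed to a topological difficulty, and the Borsuk–Ulam theorem limits continuous encoders even without noise (see, e.g., [5]). The case of interest is bandwidth expansion, $n>k$. Here the parameter set embeds in the signal space, and there is no evident obstruction.

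Earlier work leaves this case undecided. Ziv [6] limits how fast the error of a *fixed* modulator can decay with the SNR. The matching conditions of Gastpar, Rimoldi and Vetterli [7] concern exact optimality at a fixed block length, and give no gap that survives as the block length grows. Floor and Ramstad [8] argue, by volume considerations and weak-noise approximations for the average distortion, that Shannon–Kotel'nikov mappings can approach the bound in high dimension.

For a scalar parameter, the optimal exponents found by Burnashev [9] are attained by quantization and coding. The same is true of the weak-noise performance studied by Köken, Gündüz and Tuncel [10]. Merhav [11] posed the problem as a minimax trade-off between the weak-noise error and an outage event chosen by the designer, and approached it by packing a tube around the signal curve. In extending this to vector parameters [12], he reports that he could not obtain bounds in terms of the area of the signal surface. The schemes in both papers are digital.

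We adopt the minimax formulation of [11], let the dimension of the parameter grow, and answer the question in the negative. **For every bandwidth ratio other than one, and at every SNR, analog modulation stays bounded away from Shannon's bound.** No differentiability, Lipschitz condition or high-SNR approximation is assumed.

The proof has two parts. A degree argument shows that every analog system can be relabeled so that its estimator is *unbiased*. A new, non-asymptotic inequality then shows that an unbiased system which outperforms linear modulation must waste mutual information.

Section II formulates the problem. Section III proves the converse. Section IV shows that the converse is tight to leading order at low SNR, and of the right order at high energy when the bandwidth is unlimited. Section V states what remains open.

## II. Notation, Problem Formulation and Assumptions

Logarithms are natural. Norms and inner products are Euclidean for vectors and Frobenius for matrices. The letters $Z$ and $G$, with or without subscripts, denote independent standard Gaussian vectors of the appropriate dimensions.

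The parameter $u$ lies in the closed unit ball $\mathcal U\subset\mathbb R^k$. A system consists of a modulator $f_k:\mathcal U\to\mathbb R^n$, a measurable estimator $g_k:\mathbb R^n\to\mathcal U$, and outage events $\mathcal O_k(u)$ in the space of noise vectors. The receiver observes $Y=f_k(u)+Z$, and
$$\|f_k(u)\|^2\le kE\qquad\text{for all }u\in\mathcal U .$$
Thus $E>0$ is the energy-to-noise ratio per parameter component. We keep $E$ fixed and let $k\to\infty$ along any sequence, with $n/k\to\beta\in(0,\infty]$. For finite $\beta$, the SNR per channel use is $E/\beta$.

The weak-noise distortion of a sequence of systems is
$$\limsup_{k\to\infty}\ \sup_{u\in\mathcal U}\ \mathbb E\big\{\|g_k(f_k(u)+Z)-u\|^2\ \big|\ Z\notin\mathcal O_k(u)\big\}. \tag{1}$$
The largest jump of a modulator is
$$J(f)=\lim_{\eta\downarrow0}\ \sup_{\|u-u'\|\le\eta}\|f(u)-f(u')\| .$$
We make two assumptions.

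**A.1** The outage probability stays away from one: $\limsup_k\sup_u\Pr\{Z\in\mathcal O_k(u)\}<1$.

**A.2** The modulators are *analog*: $J(f_k)=o(\sqrt k)$.

Let $D_{\rm A}(\beta,E)$ be the infimum of (1) under A.1 and A.2. Shannon's bound is
$$D_{\rm S}(\beta,E)=e^{-R(\beta,E)},\qquad R(\beta,E)=\beta\ln\Big(1+\frac E\beta\Big),\qquad R(\infty,E)=E .$$
We define the *price of continuity* as
$$\Delta(\beta,E)=\ln\frac{D_{\rm A}(\beta,E)}{D_{\rm S}(\beta,E)} .$$

Four remarks clarify the formulation.

1. Without A.2, the value $D_{\rm S}$ is attained with vanishing outage probability. The ball can be covered by $D^{-k/2}e^{o(k)}$ balls of radius $\sqrt D$ [13]. For $D>D_{\rm S}$, the index of a covering ball can be sent with vanishing maximal error probability.

2. Assumption A.1 includes the case of no outage, as well as the exponentially small outage probabilities of [11]. The converse therefore holds for every outage exponent. The schemes of Section IV are continuous and use no outage event.

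3. Every continuous modulator has $J=0$. Assumption A.2 also admits jumps much larger than the standard deviation of the noise, so the results do not depend on exact continuity. Unlike the regularity assumption of [11], it excludes jumps from one codeword of a good channel code to another.

4. The supremum over $u$ is essential. If the error is averaged over a prior, continuity costs nothing, because a digital modulator can be made continuous by changing it on a set of arbitrarily small prior probability. Our result says that every such repair leaves some parameter value poorly protected.

## III. Converse Bound

Our main result is the following.

**Theorem 1.** *Let $E>0$ and write $D=D_{\rm A}(\beta,E)$.*

*(a) If $\beta<1$, then $D=1$.*

*(b) If $\beta=1$, then $D=D_{\rm S}=1/(1+E)$.*

*(c) If $1<\beta\le\infty$, then $\Delta(\beta,E)>0$. More precisely,*
$$\Delta(\beta,E)\ \ge\ \frac{(1-D)\,[1-(1+E)D]}{8E}, \tag{2}$$
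*and for $E<1$ also*
$$\Delta(\beta,E)\ \ge\ \frac{1-E}{4-2E}\cdot\frac{1-(1+E)D}{1-D}. \tag{3}$$

Since $\Delta=R(\beta,E)+\ln D$, each of (2) and (3) is a lower bound on $D$. The factor $1-(1+E)D$ is the relative improvement over linear modulation.

The theorem has two immediate consequences for $\beta\ne1$. Systems that attain Shannon's bound must have jumps whose energy is a positive fraction of the signal energy. Also, for any analog system and any target $D'<D_{\rm A}$, there are parameter values at which the squared error exceeds $D'$ with probability tending to one.

We first describe the plan of the proof. For a continuous modulator, the mean of the estimate is a continuous function of $u$ that stays close to $u$. On the boundary sphere it therefore points in every direction. To convey a direction, we may send the signal whose mean estimate points that way. This relabeling removes the bias (Lemma 1). It is unavailable to a digital system, whose mean estimates form a discrete set.

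Next, a surface that is stretched more than the linear one, but lies in the same ball, must be curved (see [14] for geometric results of this kind). Because of the curvature, the receiver's estimate of the *signal* is relatively more biased than its estimate of the *parameter*. Near-equality in the data processing bound, however, forces the two relative biases to be nearly equal. Lemma 2 makes this conflict quantitative without any reference to derivatives of the modulator.

We use three known facts.

**F.1** [15], [16], [17]. Let $A_1,A_2$ be jointly distributed vectors with finite moments of all orders. The function
$$(s_1,s_2)\mapsto 2I(A_1,A_2;\ \sqrt{s_1}A_1+Z,\ \sqrt{s_2}A_2+G)$$
is continuous and jointly concave on $[0,\infty)^2$. Its partial derivative in $s_i$ is the minimum mean square error (MMSE) of $A_i$ given both outputs.

**F.2** [18]. If $U$ has finite support and $X_t=\phi(U)+t\psi(U)$, then
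$$\frac{d}{dt}I(U;X_t+Z)=\mathbb E\big\langle\psi(U),\,X_t-\mathbb E[X_t\mid X_t+Z]\big\rangle .$$

**F.3** (reverse hypercontractivity [19]). For $0<\varrho<1$ and measurable sets $\mathcal A,\mathcal B$,
$$\Pr\{Z\in\mathcal B,\ \varrho Z+\sqrt{1-\varrho^2}\,Z_1\in\mathcal A\}\ \ge\ \big[\Pr\{Z\in\mathcal A\}\Pr\{Z\in\mathcal B\}\big]^{1/(1-\varrho)} .$$

**Lemma 1 (analog systems can be made unbiased).** *Let $b>0$ satisfy $D_{\rm A}(\beta,E)<1/(1+b)$, and let $\tau>0$. Along a sequence with $k\to\infty$ and $n/k\to\beta$, the following holds for $S\sim\mathcal N(0,I_k)$. There is a Borel function $X=(X',X'')$ of $S$, with finite moments of all orders, such that*
$$X'\in\mathbb R^n,\qquad \|X'\|^2\le(1+\tau)kE,\qquad \mathbb E\|X''\|^2\le3\tau k .$$
*There is also an estimator $T=T(X+Z)$ such that*
$$\mathbb E[T\mid S]=S,\qquad \mathbb E\|T-S\|^2\le k/b. \tag{4}$$

**Proof.** Choose $D_0$ with $D_{\rm A}<D_0<1/(1+b)$. Take a sequence of systems $(f,g,\mathcal O)$ that satisfies A.1 and A.2, and for which (1) is less than $D_0$. By A.1 and Markov's inequality, there is an $\epsilon>0$ such that for all large $k$ and all $u$, the set
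$$\mathcal A_u=\{z:\ \|g(f(u)+z)-u\|^2\le D_0\}$$
has Gaussian measure at least $\epsilon$. All $o(1)$ terms below are uniform in $u$.

*Step 1: removing the outage event.* Let $\varrho=(1+\tau)^{-1/2}$, and use the modulator
$$f^{(1)}(u)=\big(f(u)/\varrho,\ \sqrt{\tau k}\,u\big).$$
From the first output block $Y'=f(u)/\varrho+Z$, the receiver generates $k$ candidates,
$$\hat u_i=g\big(\varrho Y'+\sqrt{1-\varrho^2}\,Z_i\big),\qquad i=1,\dots,k .$$
Let $\mathcal B$ be the set of $z$ for which $\Pr\{\varrho z+\sqrt{1-\varrho^2}Z_1\in\mathcal A_u\}\le k^{-1/2}$. By F.3,
$$\Pr\{Z\in\mathcal B\}\le k^{-(1-\varrho)/2}/\epsilon .$$
Given any value of $Z$ outside $\mathcal B$, the probability that every candidate has squared error above $D_0$ is at most $e^{-\sqrt k}$. Squared errors never exceed $4$, so $\mathbb E\min_i\|\hat u_i-u\|^2\le D_0+o(1)$.

The second block provides $u+G/\sqrt{\tau k}$, and the receiver selects the candidate nearest to this point. Its squared error exceeds the minimum by at most $4\max_i|\langle\hat u_i,G\rangle|/\sqrt{\tau k}$. Since $G$ is independent of the candidates, this excess has mean at most $4\sqrt{2\ln(2k)/(\tau k)}$. Averaging the estimate over $Z_1,\dots,Z_k$ cannot increase the mean square error (MSE). Thus $f^{(1)}$ has a deterministic estimator with worst-case MSE at most $D_1=D_0+o(1)$.

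*Step 2: removing the jumps.* Let $E_1=(1+\tau)E+\tau$. By A.2, there are $\delta=o(1)$ and $\eta>0$, both depending on $k$, such that $\|f^{(1)}(u)-f^{(1)}(u')\|\le\delta\sqrt k$ whenever $\|u-u'\|\le\eta$. Take a finite continuous partition of unity $\{\chi_j\}$ on $\mathcal U$, with $\chi_j$ supported within distance $\eta$ of a point $u_j\in\mathcal U$. Set
$$\tilde f(u)=\sum_j\chi_j(u)f^{(1)}(u_j),\qquad f^{(2)}(u)=\big(\tilde f(u),\ \sqrt{\tau k}\,u\big).$$
Then $f^{(2)}$ is continuous and $\|\tilde f-f^{(1)}\|\le\delta\sqrt k$. Each block of $\tilde f$ obeys the energy bound of the corresponding block of $f^{(1)}$.

To find an estimator for $f^{(2)}$, we use the continuity of mutual information under small displacements (cf. [20]). Let $U$ have any finitely supported prior on $\mathcal U$, and put
$$\Phi(s)=\frac2k\,I\big(U;\ f^{(1)}(U)+Z,\ \sqrt{sk}\,U+G\big).$$
Define $\tilde\Phi$ in the same way, with $\tilde f$ in place of $f^{(1)}$. Applying F.2 along the segment from $f^{(1)}$ to $\tilde f$, together with the Cauchy–Schwarz inequality, gives $|\Phi-\tilde\Phi|\le2\delta\sqrt{E_1}$.

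By F.1, $\Phi'\le D_1$, the function $\tilde\Phi$ is concave, and $\tilde\Phi'(\tau)$ is the Bayes risk of $f^{(2)}$. Hence
$$\tilde\Phi'(\tau)\le\frac{\tilde\Phi(\tau)-\tilde\Phi(0)}\tau\le D_1+\frac{4\delta\sqrt{E_1}}\tau=:D_2=D_0+o(1).$$

The $\mathcal U$-valued estimators form a convex, weakly compact subset of Gaussian $L^2$. On this set, the risk at each $u$ is convex and weakly lower semicontinuous. The minimax theorem [21] therefore gives a single estimator $g^{(2)}$ whose MSE is at most $D_2$ at every $u$. For large $k$ we have $D_2<1$.

*Step 3: the degree argument.* The mean estimate
$$h(u)=\mathbb E\,g^{(2)}(f^{(2)}(u)+Z)$$
is continuous, and $\|h(u)-u\|\le\sqrt{D_2}<1$. For $\|u\|=1$, the segment from $u$ to $h(u)$ therefore avoids the origin. So $h/\|h\|$, as a map of the unit sphere to itself, is homotopic to the identity. It has degree one, and is therefore onto.

For each unit vector $\theta$, let $u(\theta)$ be its lexicographically first preimage. This is a Borel function, and
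$$h(u(\theta))=r(\theta)\,\theta,\qquad 1-\sqrt{D_2}\le r(\theta)\le1 .$$
When $u=u(\theta)$ is sent, the estimate satisfies
$$\mathbb E\|g^{(2)}\|^2=\mathbb E\|g^{(2)}-u\|^2+2\langle h(u),u\rangle-1\le2r(\theta)-(1-D_2)\le\frac{r(\theta)^2}{1-D_2}. \tag{5}$$

*Step 4: a Gaussian source.* Write $S=\|S\|\Theta$, and send
$$X=\Big(f^{(2)}(u(\Theta)),\ \ k^{-1/4}\|S\|/r(\Theta)\Big).$$
The first $n$ coordinates form $X'$. The last coordinate has mean energy $O(\sqrt k)$, so the stated energy bounds hold for large $k$.

Let $Y_0$ be the last output coordinate. Apply $g^{(2)}$ to the other coordinates, and put $T=k^{1/4}Y_0\,g^{(2)}$. The two factors are independent given $S$, so $\mathbb E[T\mid S]=S$. By (5),
$$\mathbb E\big[\|T\|^2\mid S\big]\le\Big(\frac{\|S\|^2}{r(\Theta)^2}+\sqrt k\Big)\frac{r(\Theta)^2}{1-D_2}\le\frac{\|S\|^2+\sqrt k}{1-D_2}.$$
Thus $\frac1k\mathbb E\|T-S\|^2\le D_0/(1-D_0)+o(1)$, which is eventually below $1/b$. ∎

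The next lemma strengthens the data processing bound. It holds in every dimension and for every number of channel uses.

**Lemma 2 (unbiased systems waste information).** *Let $S\sim\mathcal N(0,I_k)$. Let $X$ be a function of $S$ with finite moments of all orders and $\mathbb E\|X\|^2\le kE$, and let $Y=X+Z$. Suppose that some $T=T(Y)$ satisfies (4) with $b>E$. Then the quantity*
$$W=\frac2kI(S;Y)-\ln(1+b)$$
*satisfies*
$$W\ge\frac{b(b-E)}{8E(1+b)^2}, \tag{6}$$
*and for $E<1$ also*
$$W\ge\frac{1-E}{4-2E}\Big(1-\frac Eb\Big). \tag{7}$$

**Proof.** As in the converses of Ozarow [22] and of Reznic, Feder and Zamir [23], we introduce an auxiliary noisy version of the source. Let $V=\sqrt a\,S+G$, where $a>0$ will be chosen at the end. Let $\hat S$ and $\hat X$ be the conditional means of $S$ and $X$ given $(Y,V)$. Put
$$d=\tfrac1k\mathbb E\|S-\hat S\|^2,\qquad M=\tfrac1k\mathbb E\|X-\hat X\|^2,$$
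$$\nu=1+a+b,\qquad q=\frac b\nu,\qquad \omega=\frac1\nu-d .$$

*Step 1: information bounds.* The estimator $(bT+\sqrt a\,V)/\nu$ has error $[-S+b(T-S)+\sqrt a\,G]/\nu$. The three terms are orthogonal, so $d\le1/\nu$. Let
$$F(a,t)=\frac2kI\big(S;\ \sqrt a\,S+G,\ \sqrt t\,X+Z\big).$$
The bound $d\le1/\nu$ holds for every $a$. By F.1, $F(a,1)-\ln(1+a+b)$ is therefore non-increasing in $a$, and so $F(a,1)\le W+\ln\nu$. The Gaussian rate-distortion bound gives $F(a,1)\ge\ln(1/d)$. Together, these yield $W\ge-\ln(1-\nu\omega)$, and hence
$$0\le\nu\omega\le W. \tag{8}$$

By joint concavity, $F$ lies below its tangent plane at $(a,1)$. At the point $(a+b,0)$ this reads
$$\ln\nu=F(a+b,0)\le F(a,1)+bd-M .$$
It follows that
$$M-q\le W-b\omega. \tag{9}$$

*Step 2: the energy constraint forces a bias.* Define the conditional variances
$$v_X=\tfrac1k\mathbb E\big\|\hat X-\mathbb E[\hat X\mid S]\big\|^2,\qquad v_S=\tfrac1k\mathbb E\big\|\hat S-\mathbb E[\hat S\mid S]\big\|^2 .$$
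Since $X$ is a function of $S$, the bias $X-\mathbb E[\hat X\mid S]$ has mean square $k(M-v_X)$. Moreover,
$$kM=\mathbb E\langle X,X-\hat X\rangle=\mathbb E\big\langle X,\,X-\mathbb E[\hat X\mid S]\big\rangle\le k\sqrt{E(M-v_X)} .$$
The same argument applies to $S$. Therefore
$$v_X\le M-\frac{M^2}E,\qquad v_S\le d-d^2. \tag{10}$$

*Step 3: comparing the two variances.* Write the posterior covariance of $(S,X)$ given $(Y,V)$ as
$$\Gamma=\begin{pmatrix}\Sigma&K\\K^{\mathsf T}&C\end{pmatrix}.$$
Differentiating Bayes' formula gives the Jacobians
$$\partial_y\hat S=K,\qquad\partial_v\hat S=\sqrt a\,\Sigma,\qquad\partial_y\hat X=C,\qquad\partial_v\hat X=\sqrt a\,K^{\mathsf T}.$$
They are square integrable, since $\mathbb E\|\Gamma\|^2\le\mathbb E\|(S,X)\|^4$. Hence, for almost every value of $S$, both estimates belong to the Gaussian Sobolev space as functions of $\xi=(Z,G)$.

Let $\xi_t=t\xi+\sqrt{1-t^2}\,\xi'$, where $\xi'$ is an independent copy of $\xi$. Every function $H$ in that Sobolev space satisfies the standard identity
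$$\mathbb E\|H(\xi)-\mathbb EH(\xi)\|^2=\int_0^1\mathbb E\langle\nabla H(\xi),\nabla H(\xi_t)\rangle\,dt .$$
Indeed, a Hermite component of degree $j\ge1$ contributes its squared norm times $jt^{j-1}$ to the integrand.

Let $\Gamma_t,\Sigma_t,K_t,C_t$ denote the posterior covariances evaluated with the same $S$ and with noise $\xi_t$. Put
$$\kappa=\frac1k\int_0^1\mathbb E\langle K,K_t\rangle\,dt,\qquad s=\frac1k\int_0^1\mathbb E\langle\Sigma,\Sigma_t\rangle\,dt,\qquad c=\frac1k\int_0^1\mathbb E\langle C,C_t\rangle\,dt .$$
The identity, applied conditionally on $S$, gives
$$v_X=c+a\kappa,\qquad v_S=\kappa+as .$$
Let $L=\mathrm{diag}(-bI,I)$. Both $\Gamma$ and $L\Gamma_tL$ are positive semidefinite, so
$$0\le\langle\Gamma,L\Gamma_tL\rangle=b^2\langle\Sigma,\Sigma_t\rangle-2b\langle K,K_t\rangle+\langle C,C_t\rangle .$$
Thus $c+b^2s\ge2b\kappa$, and consequently
$$a\,v_X+b^2v_S\ge(a+b)^2\kappa. \tag{11}$$

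*Step 4: using unbiasedness.* Given $S$, let $\hat S_{ij}$ be the Hermite component of $\hat S$ of degree $i$ in $Z$ and degree $j$ in $G$. Since $K$ is the Jacobian of $\hat S$ with respect to $Z$,
$$k\kappa=\sum_{i\ge1,\ j\ge0}\frac i{i+j}\,\mathbb E\|\hat S_{ij}\|^2\ \ge\ \sum_{i\ge1}\mathbb E\|\hat S_{i0}\|^2 .$$
Given $S$, the error $T-S$ depends on $Z$ alone and has mean zero. It is therefore orthogonal to all components of $\hat S$ except the $\hat S_{i0}$ with $i\ge1$. We also have $\mathbb E\langle\hat S,T\rangle=\mathbb E\langle S,T\rangle=k$ and $\mathbb E\langle\hat S,S\rangle=k(1-d)$. Hence
$$kd=\mathbb E\langle\hat S,T-S\rangle\le\sqrt{k\kappa}\,\sqrt{k/b},$$
that is,
$$\kappa\ge bd^2. \tag{12}$$

*Step 5: combining the bounds.* We have
$$
\begin{aligned}
q-\frac{q^2}E+\Big(1-\frac{2q}E\Big)(M-q)
&\overset{(a)}{\ge}M-\frac{M^2}E\\
&\overset{(b)}{\ge}\frac ba\Big\{\big[(a+b)^2+b\big]d^2-bd\Big\}\\
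&\overset{(c)}{\ge}q-\frac b{\nu^2}-\frac ba\Big\{\frac{2[(a+b)^2+b]}\nu-b\Big\}\omega\\
&\overset{(d)}{\ge}q-\frac b{\nu^2}-\Big(2b+\frac{b^2}a\Big)\omega .
\end{aligned}
$$
Here (a) bounds a concave function of $M$ by its tangent at $q$. Inequality (b) combines (10), (11) and (12). Inequality (c) bounds a convex function of $d$ by its tangent at $1/\nu$. Finally, (d) uses $\omega\ge0$ and $(a+b)^2+b\le(a+b)\nu$. Rearranging, we obtain
$$\frac{b(b-E)}{E\nu^2}\le\Big(1-\frac{2q}E\Big)(M-q)+\Big(2b+\frac{b^2}a\Big)\omega. \tag{13}$$

To prove (6), take $a=1+b$, so that $\nu=2(1+b)$. Since $W\ge0$,
$$2q=\frac b{1+b}\le\ln(1+b)\le\frac2kI(S;Y)\le E .$$
The coefficient $1-2q/E$ thus lies in $[0,1]$. Also, $W-b\omega\ge0$ by (8). Using (9) and then (8), the right side of (13) is at most
$$W+\Big(b+\frac{b^2}a\Big)\omega\le W+\nu\omega\le2W .$$
This proves (6).

To prove (7), choose $a$ so that $\nu=2b/E$. Since $b>E$ and $E<1$, we have $a\ge b(1-E)/E>0$. The first term on the right of (13) now vanishes, and (8) gives
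$$\frac{b-E}{2b}\le\Big(2+\frac ba\Big)W\le\frac{2-E}{1-E}\,W .$$
This is (7). ∎

**Proof of Theorem 1.** Put $b^*=1/D-1\in[0,\infty]$. Suppose that $0<b<b^*$, and take $X$ and $T$ from Lemma 1. For every integer $m\ge1$, the capacity formula gives
$$\frac2kI(S;\sqrt m\,X+Z)\le R\big(\beta,\,m(1+\tau)E\big)+3m\tau+o(1). \tag{14}$$

Observing $\sqrt m\,X+Z$ is equivalent to observing $m$ independent transmissions of $X$. The average of the $m$ resulting estimates is unbiased and has MSE at most $k/(mb)$. After scaling, its MSE is at most $k/(1+mb)$. By the rate-distortion bound, the left side of (14) is at least $\ln(1+mb)$. Letting $k\to\infty$ and then $\tau\to0$, we get
$$\ln(1+mb)\le R(\beta,mE)\qquad\text{for all }m\ge1. \tag{15}$$

If $\beta<1$, then (15) fails for large $m$. Hence $D\ge1$. The estimator $g\equiv0$ attains this value, which proves (a).

For any $\beta$, the case $m=1$ of (15) gives $\Delta\ge0$. Together with the linear scheme of Section IV, this proves (b).

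Now let $\beta>1$. If $b^*\le E$, the right sides of (2) and (3) are not positive, and both bounds hold. Otherwise, take $E<b<b^*$ and a small $\tau$. Apply Lemma 2 with energy $(1+\tau)E+3\tau$, and bound the mutual information by (14) with $m=1$. Let $k\to\infty$, $\tau\to0$ and $b\to b^*$, in this order. Since $\Delta=R(\beta,E)-\ln(1+b^*)$, the bounds (6) and (7) become (2) and (3).

Finally, $D_{\rm S}<1/(1+E)$ when $\beta>1$. If $\Delta$ were zero, the right side of (2) would be positive, a contradiction. ∎

## IV. Achievability

The converse suggests a scheme for each end of the energy range. At low energy, (3) charges so much for any gain over linear modulation that linear modulation should be nearly optimal. At high energy, the loss comes from curvature, so one should look for a surface that bends gently and equally at all points.

**Low energy.** Let $\beta\ge1$. Send $\sqrt{kE}\,u$ on $k$ coordinates, multiply their outputs by $\sqrt{E/k}/(1+E)$, and project the result onto $\mathcal U$. The MSE is at most
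$$\frac{\|u\|^2+E}{(1+E)^2}\le\frac1{1+E}.$$
So the best analog output SNR, $b^*=1/D_{\rm A}-1$, is at least $E$. It follows that $\Delta\le E-\ln(1+E)\le E^2/2$. Substituting this in (3) gives, for $E<1$,
$$0\le1-\frac E{b^*}\le\frac{2-E}{1-E}\,E^2. \tag{16}$$
Thus $b^*=E+O(E^3)$, whereas a digital system achieves
$$\frac1{D_{\rm S}}-1=E+\frac12\Big(1-\frac1\beta\Big)E^2+O(E^3).$$
Analog modulation loses the entire second-order gain of bandwidth expansion.

For example, take $E=0.1$ and unlimited bandwidth. The output SNR is $0.1$ for linear modulation and about $0.1052$ for a digital system. By (3), it is below $0.1015$ for every analog system.

**High energy.** Let $\beta=\infty$. We use a tensor power, the spherical counterpart of Sourlas's codes [24]. Its analysis rests on the following theorem of Jagannath, Lopatto and Miolane [25].

> Fix an integer $p\ge3$ and a number $E'>0$. Let $x$ be uniform on the unit sphere of $\mathbb R^N$, and observe $\sqrt{E'N}\,x^{\otimes p}+Z$. Put $\varphi(t)=E't^p+t+\ln(1-t)$ for $0\le t<1$. If $\sup\varphi>0$, then $\varphi$ has a unique maximizer $t_*$, and the maximum likelihood estimate $\hat x$ satisfies $|\langle\hat x,x\rangle|\to\sqrt{t_*}$ in probability as $N\to\infty$.

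By rotation invariance, the law of $|\langle\hat x,x\rangle|$ is the same for every fixed $x$. The convergence is therefore uniform in $x$.

Let $e<E'<E$, $N=k+1$ and $x(u)=(u,\sqrt{1-\|u\|^2})$. Define
$$f_k(u)=\Big(\sqrt{E'N}\,x(u)^{\otimes p},\ \ k^{1/4}x(u)\Big).$$
This modulator is continuous, and it meets the energy constraint for large $k$.

The receiver computes $\hat x$ from the first block. It chooses the sign of $\hat x$ so that its inner product with the second output block is non-negative. When $\sup\varphi>0$, this sign is correct with probability tending to one. The estimate of $u$ consists of the first $k$ coordinates of $\sqrt{t_*}\,\hat x$. Its worst-case MSE is at most $1-t_*+o(1)$.

It remains to choose $p$. Let $y\in(0,1)$ solve $e^y=E'y$, and put
$$p_0=ye^{1+1/y},\qquad p=\lfloor p_0\rfloor-3,\qquad t_0=e^{-y/p}.$$
Since $p_0>e^2$, we have $p\ge4$. Also,
$$E't_0^p=\frac1y,\qquad \frac{t_0y}p\le1-t_0\le\frac yp .$$
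These relations give
$$\varphi(t_0)\ge\ln\frac{p_0}p-\frac{2y}p\ge\ln\Big(1+\frac3p\Big)-\frac2p>0,\qquad \varphi'(t_0)=\frac p{yt_0}-\frac{t_0}{1-t_0}>0 .$$
The derivative $\varphi'(t)$ has the sign of $E'pt^{p-2}(1-t)-1$, which is positive on a single interval. Since $\varphi(0)=0$, the maximizer $t_*$ is the right endpoint of that interval, and so $t_*>t_0$. Therefore
$$1-t_*\le\frac yp\le\frac y{p_0-4}.$$
Letting $E'\uparrow E$, we obtain, for every $E>e$,
$$\frac1{D_{\rm A}(\infty,E)}\ge e^{1+1/y}-\frac4y,\qquad\text{where }e^y=Ey,\ \ 0<y<1. \tag{17}$$

As $E\to\infty$ we have $y\sim1/E$, and (17) gives
$$\Delta(\infty,E)\le\frac{e^y-1-y}y-\ln\Big(1-\frac4ye^{-1-1/y}\Big)=\frac{1+o(1)}{2E}.$$
In particular, $(1+E)D_{\rm A}\to0$, so the right side of (2) is $(1-o(1))/(8E)$. The following theorem collects the results of this section.

**Theorem 2.** *For every $1<\beta\le\infty$,*
$$\Delta(\beta,E)=\frac12\Big(1-\frac1\beta\Big)E^2+O(E^3)\qquad\text{as }E\to0 .$$
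*With unlimited bandwidth,*
$$\frac{1-o(1)}{8E}\le\Delta(\infty,E)\le\frac{1+o(1)}{2E}\qquad\text{as }E\to\infty .$$
*In both cases, the upper bound is achieved by continuous modulators with no outage event.*

## V. Summary and Conclusion

Under the minimax weak-noise criterion, analog modulation of a high-dimensional parameter attains Shannon's bound exactly when the bandwidths match. Under bandwidth expansion, neither a long block, nor unlimited bandwidth, nor a generous outage allowance removes the loss. The reason is that continuity makes unbiased estimation possible, and an unbiased system must waste information in order to outperform linear modulation. At low SNR the loss cancels the leading gain of bandwidth expansion. At high energy and unlimited bandwidth it is small, of exact order $1/E$.

We have not determined $D_{\rm A}$ exactly for $\beta>1$. Three questions remain:

1. Is linear modulation exactly optimal among analog systems below some positive energy?
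2. Is $1/2$ the correct constant at high energy?
3. Does the price vanish at high SNR for finite $\beta>1$? Our lower bound covers this case, but the tensor scheme does not.

The results also do not close the gap left in [11] for a scalar parameter at large outage exponents.
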